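# The cohomology rings and the decomposition theorem for quiver Grassmannians of Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give generators and relations for the integral cohomology ring of every quiver Grassmannian of Dynkin type. In particular, all specialization maps are surjective, with explicit kernels. We then determine all supports and multiplicities in the decomposition theorem for every universal quiver Grassmannian of Dynkin type. A special case solves a problem of Cerulli Irelli, Esposito and Marietti on linear degenerations of flag varieties. We also prove that the local intersection cohomology of Dynkin orbit closures is monotone under degeneration.

## 1. Introduction

Let $Q$ be a quiver of type $A$, $D$ or $E$ with any orientation. We work over $\mathbb C$. Write $[A,B]=\dim\operatorname{Hom}(A,B)$ and $[A,B]^1=\dim\operatorname{Ext}^1(A,B)$. The Euler form $\langle A,B\rangle=[A,B]-[A,B]^1$ depends only on dimension vectors. Let $\varepsilon_i$ be the simple roots and $\tau$ the Auslander–Reiten translation.

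Let $R_d$ be the space of representations of dimension vector $d$. The group $G=\prod GL_{d_i}$ acts on it with finitely many orbits $\mathcal O_M$. The *universal quiver Grassmannian* is
$$\pi:\mathcal X=\Big\{(M,U)\in R_d\times\prod_i\mathrm{Gr}(e_i,d_i):\ U\text{ is a subrepresentation of }M\Big\}\to R_d .$$
It carries tautological sub- and quotient bundles $\mathcal U_i,\mathcal Q_i$. Its fibres $\mathrm{Gr}_e(M)$ are in general singular and reducible. If $M$ degenerates to $N$, there is a specialization map $H^*(\mathrm{Gr}_e(N))\to H^*(\mathrm{Gr}_e(M))$ [CEFF]. Since $\mathcal X$ is smooth and stabilizers are connected, the decomposition theorem [BBD] gives graded vector spaces $V_e(M)$ with
$$R\pi_*\mathbb Q[\dim\mathcal X]\cong\bigoplus_M IC(\overline{\mathcal O}_M)\otimes V_e(M).$$
Linear degenerations of flag varieties are the case $Q=(1\to\dots\to n)$, $d=(n+1,\dots,n+1)$, $e=(1,\dots,n)$.

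### Previous results

To our knowledge, the best previous results are the following.

- Every $\mathrm{Gr}_e(M)$ has an affine paving. If $M$ is rigid, the Chern classes of the $\mathcal U_i$ generate its cohomology [CEFR].
- In type $A$, these classes generate for all $M$, and the specialization maps are surjective. This is proved in [CEFF], extending [LS]. The problem of finding the relations is posed in [CEFF].
- Dong [Do] gave a presentation for the equioriented quiver of type $A$.
- For linear degenerations of flag varieties over the flat irreducible locus, Fang and Reineke [FR] parametrized the supports by Motzkin paths. They obtained the multiplicities only recursively.
- Cerulli Irelli, Esposito and Marietti [CEM] identified these supports with the *excessive* multisegments, those without linked triples. They asked for a description of the multiplicities, either combinatorial or through specialization maps.

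### New results

Let $\Lambda_e=\mathbb Z[u_{i,k}:1\le k\le e_i]$, with $\deg u_{i,k}=2k$. For a representation $X$, define $p_{X,k}\in\Lambda_e$ of degree $2k$ by
$$\sum_{k}p_{X,k}=\prod_i(1+u_{i,1}+\dots+u_{i,e_i})^{-\langle X,\varepsilon_i\rangle}.$$
Thus $p_{X,0}=1$, and $p_{X,k}=0$ for $k<0$. Put
$$J(M)=\big(p_{X,k}\ :\ X\text{ indecomposable},\ k>[X,M]-\langle X,e\rangle\big)\subset\Lambda_e .$$

**Theorem A.** *For all $M$ and $e$, the map $u_{i,k}\mapsto c_k(\mathcal U_i)$ induces a ring isomorphism*
$$\Lambda_e/J(M)\cong H^*(\mathrm{Gr}_e(M),\mathbb Z).$$
*If $M$ degenerates to $N$, the specialization map is the surjection $\Lambda_e/J(N)\to\Lambda_e/J(M)$.*

This is an analogue of Tanisaki's presentation for Springer fibres [Ta], with one family of relations for each positive root. Its degree zero part recovers the non-emptiness criterion of [MR].

Call $M$ **excessive** if every composite $\tau^{-1}M\to M\to\tau M$ is zero. Section 6 shows that this extends the notion of [CEM]. By the Auslander–Reiten formulas, an element $y\in\operatorname{Ext}^1(M,M)^*$ determines maps
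$$\tau^{-1}M\xrightarrow{\psi_y}M\xrightarrow{\phi_y}\tau M .$$
For $M$ excessive and $y$ general, put $f_M=\underline{\dim}\operatorname{im}\psi_y$ and $H_M=\ker\phi_y/\operatorname{im}\psi_y$.

**Theorem B.** *Let $Q,d,e$ be arbitrary as above. If $M$ is not excessive, then $V_e(M)=0$. If $M$ is excessive, then $H_M$ is rigid, and*
$$V_e(M)\cong H^*(\Sigma,\mathbb Q)[\dim\Sigma],\qquad \Sigma=\mathrm{Gr}_{e-f_M}(H_M).$$
*The variety $\Sigma$ is smooth and projective, possibly empty.*

Section 6 gives both descriptions of $V_e(M)$ requested in [CEM]. Our last result concerns arbitrary equivariant families.

**Theorem C.** *Let $f:\mathcal Y\to R_d$ be a proper $G$-equivariant map with $\mathcal Y$ smooth. Then $H^*(\mathcal Y,\mathbb Q)\to H^*(f^{-1}(M),\mathbb Q)$ is surjective for every $M$. Moreover, if $M$ degenerates to $N$, then for every orbit $\mathcal O$ and every $k$,*
$$\dim\mathcal H^k_M IC(\overline{\mathcal O})\le\dim\mathcal H^k_N IC(\overline{\mathcal O}).$$

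In type $A$, this inequality follows from the monotonicity of Kazhdan–Lusztig polynomials (see [BM]).

The key step for Theorem A is Proposition 3.2. It lifts the Caldero–Chapoton identity for almost split sequences [CC] from Euler characteristics to modules over $\Lambda_e$. The proof of Theorem B uses the Fourier transform, following an idea of Nakajima [Na] and Kimura–Qin [KQ], together with the intersection forms of [dCM].

## 2. Preliminaries

Coefficients are $\mathbb Z$ in Sections 2–4 and $\mathbb Q$ afterwards. From [CEFR] we use that $H^*(\mathrm{Gr}_e(M))$ is free and vanishes in odd degrees.

### 2.1. Representations

See [ARS] for the standard facts in this subsection. For graded vector spaces $A,B$, put
$$\mathfrak g(A,B)=\bigoplus_i\operatorname{Hom}(A_i,B_i),\qquad R(A,B)=\bigoplus_{a:i\to j}\operatorname{Hom}(A_i,B_j).$$
For representations $A,B$, the map $\delta_{A,B}:\mathfrak g(A,B)\to R(A,B)$, $g\mapsto Bg-gA$, has kernel $\operatorname{Hom}(A,B)$ and cokernel $\operatorname{Ext}^1(A,B)$. Passing to a subrepresentation of $A$ or a quotient of $B$ is surjective on $\mathfrak g$ and on $R$, and commutes with $\delta$. We denote this operation by a bar.

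There are natural isomorphisms
$$\operatorname{Ext}^1(A,B)^*\cong\operatorname{Hom}(B,\tau A)\cong\operatorname{Hom}(\tau^{-1}B,A).$$
Indecomposables have endomorphism ring $\mathbb C$. The relation $\operatorname{Hom}(A,B)\ne0$ generates a partial order $A\preceq B$ on them, and $\operatorname{Ext}^1(A,B)\neq0$ implies $B\prec A$.

Let $X$ be indecomposable and not projective. Then $\operatorname{Hom}(X,\tau X)=0$, and composition gives perfect pairings
$$\operatorname{Hom}(X,B)\times\operatorname{Ext}^1(B,\tau X)\to\mathbb C,\qquad \operatorname{Ext}^1(X,B)\times\operatorname{Hom}(B,\tau X)\to\mathbb C, \tag{1}$$
where $\mathbb C=\operatorname{Ext}^1(X,\tau X)$. In particular $\langle B,\tau X\rangle=-\langle X,B\rangle$.

### 2.2. Direct sums

Suppose $\operatorname{Ext}^1(B,A)=0$. For $U\subset A\oplus B$, let $U'=U\cap A$ and let $U''$ be the image of $U$ in $B$. Then $U$ is the graph of a morphism $U''\to A/U'$, and $\operatorname{Ext}^1(U'',A/U')=0$. So the stratum $\underline{\dim}\,U''=g$ of $\mathrm{Gr}_e(A\oplus B)$ is a vector bundle of rank $\langle g,\underline{\dim}A-e+g\rangle$ over $\mathrm{Gr}_{e-g}(A)\times\mathrm{Gr}_g(B)$.

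### 2.3. Slices

Let $\mathbb C^*$ act linearly with positive weights on a vector space $S$. If $\mathcal K$ is an $\mathbb R_{>0}$-equivariant complex on $S$, then $H^*(S,\mathcal K)=H^*(\mathcal K_0)$ [KS, §3.7]. We call this *contraction*.

Write $M=Y_1\oplus\dots\oplus Y_m$ with $Y_j$ indecomposable and $\operatorname{Ext}^1(Y_j,Y_k)=0$ for $j\le k$. Call such an ordering *admissible*. Choose complements $S_{jk}\subset R(Y_j,Y_k)$ to $\operatorname{im}\delta_{Y_j,Y_k}$, and put
$$S=\bigoplus_{j>k}S_{jk},\qquad W_j=\bigoplus_kS_{jk},\qquad \tilde S=\tilde S(M,e)=\{(s,U):s\in S,\ U\in\mathrm{Gr}_e(M+s)\}.$$
The maximal torus $T=(\mathbb C^*)^m$ of $\operatorname{Aut}M$ acts on these spaces. The cocharacter with weight $-\lambda_j$ on $Y_j$ has weight $\lambda_j-\lambda_k$ on $S_{jk}$. For $\lambda_j=j$, it contracts $S$ to $0$.

**Lemma 2.1.** *For every $N=M+s$ with $s\in S$,*
$$S+\operatorname{im}\delta_{N,N}=R_d,\qquad W_j+\operatorname{im}\delta_{Y_j,N}=R(Y_j,N).$$
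*The scheme $\tilde S$ is smooth of pure dimension $\dim S+\langle e,d-e\rangle$, and $H^*(\tilde S)=H^*(\mathrm{Gr}_e(M))$.*

*Proof.* The two equalities are open $T$-stable conditions which hold at $s=0$, so they hold everywhere. The scheme $\tilde S$ is the zero scheme of a section of $R(\mathcal U,\mathcal Q)$ on $S\times\prod\mathrm{Gr}(e_i,d_i)$. The differential of this section is
$$S\oplus\mathfrak g(U,N/U)\to R(U,N/U),\qquad (s',g)\mapsto\overline{s'}+\delta(g). \tag{2}$$
It is surjective by the first equality. The last assertion follows from contraction and proper base change. ∎

### 2.4. Covectors

The trace pairing identifies $y\in R_d^*$ with a representation $(y_a:\mathbb C^{d_j}\to\mathbb C^{d_i})_{a:i\to j}$ of the opposite quiver. Let $\operatorname{im}y$ be the graded sum of the images of the $y_a$, and $\ker y$ the graded intersection of their kernels. Then
$$y\text{ factors through }R(U,\mathbb C^d/U)\iff\operatorname{im}y\subset U\subset\ker y. \tag{3}$$
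For $x\in R_d$, the condition $y\circ\delta_{x,x}=0$ reads $[x,y]:=\sum_a(x_ay_a-y_ax_a)=0$. It means that $y\in\operatorname{Ext}^1(x,x)^*$.

**Lemma 2.2.** *Let $y\in\operatorname{Ext}^1(M,M)^*$. Then $\operatorname{im}\psi_y$ is the subrepresentation generated by $\operatorname{im}y$, and $\ker\phi_y$ is the largest subrepresentation contained in $\ker y$.*

*Proof.* A subrepresentation $U$ lies in $\ker y$ if and only if $y$ vanishes on $R(M,U)$. This means that $y$ maps to zero in $\operatorname{Ext}^1(M,U)^*=\operatorname{Hom}(U,\tau M)$, that is, $\phi_y|_U=0$. Likewise, $U\supset\operatorname{im}y$ if and only if $y$ maps to zero in $\operatorname{Ext}^1(M/U,M)^*=\operatorname{Hom}(\tau^{-1}M,M/U)$. ∎

## 3. Adding one relation

We regard the cohomology of every quiver Grassmannian as a $\Lambda_e$-module through $u_{i,k}\mapsto c_k(\mathcal U_i)$.

**Lemma 3.1.** *The ideal $J(M)$ maps to zero in $H^*(\mathrm{Gr}_e(M))$.*

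*Proof.* Choose a complement $W\subset R(X,M)$ to $\operatorname{im}\delta_{X,M}$. The bundle map
$$W\oplus\mathfrak g(X,\mathcal Q)\to R(X,\mathcal Q),\qquad(w,g)\mapsto\bar w-\delta(g) \tag{4}$$
is surjective. Its kernel has rank $[X,M]^1+\langle X,d-e\rangle=[X,M]-\langle X,e\rangle$. The total Chern class of the kernel is $\prod_i c(\mathcal Q_i)^{\langle X,\varepsilon_i\rangle}=\sum_kp_{X,k}$. ∎

Let $X$ be indecomposable. If $X$ is not projective, let $0\to Z\to E\to X\to0$ be the almost split sequence, so $Z=\tau X$. If $X$ is projective, let $Z=0$ and $E=\operatorname{rad}X$. For any $M'$, put
$$M^+=M'\oplus Z\oplus X,\qquad M^-=M'\oplus E,\qquad r=[X,M^+]-\langle X,e\rangle .$$
For indecomposable $Y$, the difference $[Y,M^+]-[Y,M^-]$ is $1$ if $Y\cong X$ and $0$ otherwise. Hence
$$J(M^-)=J(M^+)+(p_{X,r}). \tag{5}$$

**Proposition 3.2.** *Let $e'=e-\underline{\dim}X$. There is an exact sequence of $\Lambda_e$-modules*
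$$0\to H^{*-2r}(\mathrm{Gr}_{e'}(M'))\xrightarrow{\alpha}H^*(\mathrm{Gr}_e(M^+))\xrightarrow{\beta}H^*(\mathrm{Gr}_e(M^-))\to0$$
*with $\alpha(1)=\pm p_{X,r}$ and $\beta(1)=1$.*

*Proof.* Since odd cohomology vanishes, it suffices to construct a long exact sequence with these terms and maps.

**The projective case.** Let $X$ be the projective generated by $v\in X_i$. Then $\mathrm{Gr}_e(M^-)$ is closed in $\mathrm{Gr}_e(M^+)$. Its complement $O$ consists of the $U$ that surject onto $X$. By §2.2, $O$ is the total space of the rank $r$ bundle $\operatorname{Hom}(X,M'/U')=M'_i/U'_i$ over $\mathrm{Gr}_{e'}(M')$. On $O$, the bundles $\mathcal Q_j$ are pulled back from the base. So the Thom isomorphism
$$H^*(\mathrm{Gr}_e(M^+),\mathrm{Gr}_e(M^-))=H_c^*(O)\cong H^{*-2r}(\mathrm{Gr}_{e'}(M'))$$
is $\Lambda_e$-linear. The section $v\bmod U_i$ of $\mathcal Q_i$ does not vanish outside $O$, and on $O$ it is minus the tautological section. Thus the Thom class maps to $\pm c_r(\mathcal Q_i)=\pm p_{X,r}$.

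**The non-projective case.** Order the summands of $M^+$ as follows: first the summands $Y\not\succeq X$ of $M'$, then $Y_l=Z$ and $Y_{l+1}=X$, then the remaining summands of $M'$. Order the first and last groups compatibly with $\preceq$. This ordering is admissible, since $[Y,Z]^1=[X,Y]$.

Form $S$ and $\tilde S=\tilde S(M^+,e)$. Let $t$ be the coordinate on $S$ given by $S_{l+1,l}\cong\operatorname{Ext}^1(X,Z)=\mathbb C$. We compute the vanishing cycles of $t$ on $\tilde S$. Let $\iota:X\to M^+$ be the inclusion and $\rho:M^+\to Z$ the projection. Define closed subschemes $C\subset D\subset t^{-1}(0)\subset\tilde S$ by
$$D=\{s\iota=0,\ X\subset U\},\qquad C=D\cap\{\rho s=0,\ \rho(U)=0\}.$$

*Step 1: $D$ and $C$ are smooth, of codimensions $r$ and $2r$, and $[D]=p_{X,r}$.*

Passing to $U/X$ identifies $D$ with the product of a vector space and $\tilde S(M'\oplus Z,e')$. It identifies $C$ with the product of a vector space and $\tilde S(M',e')$. By Lemma 2.1 both are smooth, and with $d=\underline{\dim}M^+$,
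$$\operatorname{codim}_{\tilde S}D=[X,M^+]^1+\langle X,d-e\rangle=r,$$
$$\operatorname{codim}_DC=[M',Z]^1+\langle e',Z\rangle=[X,M']+1-\langle X,e\rangle=r.$$
By Lemma 2.1, the map (4) with $W=W_{l+1}$ is surjective on all of $\tilde S$. Since $\delta_{X,M^++s}(\iota)=s\iota$, the pair $(s\iota,\bar\iota)$ is a section of its kernel, a bundle of rank $r$. The zero scheme of this section is $D$. Hence $[D]=p_{X,r}$.

*Step 2: $C$ is the critical scheme of $t$ on $\tilde S$.*

Write $N=M^++s$. Apply Lagrange multipliers to the surjection (2). The critical scheme is given by the existence of a $y\in R_d^*$ such that

- (a) $y|_S=t$ and $y\circ\delta_{N,N}=0$;
- (b) $y$ factors through $R(U,N/U)$.

By Lemma 2.1, a $y$ satisfying (a) is unique, and its existence defines a closed $T$-stable subscheme $\Gamma\subset S$. We claim that $\Gamma$ is the linear space $L=\{s\iota=0,\ \rho s=0\}$.

For $x\in R_d$, let $y_0(x)$ be the class of $\rho x\iota$ in $\operatorname{Ext}^1(X,Z)=\mathbb C$. For $s\in L$, the maps $\iota:X\to N$ and $\rho:N\to Z$ are morphisms, so $y_0$ satisfies (a). Thus $L\subset\Gamma$.

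Now let $s$ be tangent to $\Gamma$ at $0$. Differentiating (a) gives $y_0(sg-gs)=0$ for all $g\in\operatorname{End}M^+$. Take $g$ in the summand $\operatorname{Hom}(X,M^+)$. Then $\rho g=0$, so the class of $\rho s$ in $\operatorname{Ext}^1(M^+,Z)$ pairs to zero with $g$. By (1) this class vanishes, and by the choice of $S$ we get $\rho s=0$. Taking $g\in\operatorname{Hom}(M^+,Z)$ gives $s\iota=0$ in the same way.

Hence $T_0\Gamma=L$. So $\Gamma=L$ as schemes near $0$, and everywhere by $T$-stability. In particular $y=y_0$ on $\Gamma$.

By naturality, $\operatorname{im}\psi_{y_0}=X$ and $\ker\phi_{y_0}=\ker\rho$. By Lemma 2.2, the images of the maps $(y_0)_a$ generate $X$, and the images of their transposes generate the dual of $Z$. Over $L$, the representations $X$ and $Z$ are a constant subrepresentation and a constant quotient of $N$. So by (3), condition (b) is equivalent, also in families, to $X\subset U$ and $\rho(U)=0$. This proves Step 2.

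*Step 3: the long exact sequence.*

Let $A=\{\operatorname{Re}t\le0\}\subset\tilde S$. The cocharacter $\lambda_j=j$ scales $t$ with weight one, so $\tilde S\setminus A$ is the product of $t^{-1}(1)$ and a half-plane. Next take $\lambda_j=j$ for $j\le l$ and $\lambda_j=j-1$ for $j>l$. This contracts $\{t=1\}\subset S$ to a point representing $M^-$. Therefore $H^*(\tilde S\setminus A)=H^*(\mathrm{Gr}_e(M^-))$, and we obtain an exact sequence
$$\cdots\to H^*_A(\tilde S)\to H^*(\mathrm{Gr}_e(M^+))\to H^*(\mathrm{Gr}_e(M^-))\to\cdots .$$

Let $\mathcal K=R\Gamma_A\mathbb Z$. By contraction, $H^*_A(\tilde S)=H^*(\mathrm{Gr}_e(M^+),\mathcal K)$. The stalks of $\mathcal K$ vanish at the non-critical points of $t^{-1}(0)$. So the restriction of $\mathcal K$ to $\mathrm{Gr}_e(M^+)$ is supported on
$$C_0=C\cap\mathrm{Gr}_e(M^+)=\{X\oplus U':U'\in\mathrm{Gr}_{e'}(M')\}.$$

Near a point of $C$, write $D=\{z_1=\dots=z_r=0\}$ and $t=\sum z_kz_k'$. Along $D$ we have $dt=\sum z'_kdz_k$, so $C=\{z=z'=0\}$ as a scheme by Step 2. By Step 1, the functions $z,z'$ are part of a coordinate system.

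In a small polydisc, consider the inclusion $\{\operatorname{Re}t>0\}\subset\{z\ne0\}$. Both open sets project onto the punctured $z$-polydisc with nonempty convex fibres, so the inclusion is a homotopy equivalence. Hence the natural map $\mathbb Z_D[-2r]=R\Gamma_D\mathbb Z\to\mathcal K$ is an isomorphism along $C$.

We obtain an $H^*(\tilde S)$-linear isomorphism $H_A^*(\tilde S)\cong H^{*-2r}(C_0)$, under which $1$ corresponds to the image of the Thom class of $D$. Its image in $H^*(\tilde S)$ is $[D]=p_{X,r}$. ∎

## 4. Proof of Theorem A

We use induction on $|e|=\sum e_i$. The case $e=0$ is trivial. Fix $e$ and a degree $2k$. Call $M$ *good* if the map $\Lambda_e/J(M)\to H^*(\mathrm{Gr}_e(M))$ of Lemma 3.1 is bijective in degree $2k$.

**(i) If $M^+$ is good, so is $M^-$.** By induction, $H^*(\mathrm{Gr}_{e'}(M'))$ is generated by $1$ over $\Lambda_e$. By Proposition 3.2, $\beta$ is then surjective with kernel $\Lambda_e\,p_{X,r}$. Now apply (5).

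**(ii) There is a $b$ such that $M$ is good whenever it contains every indecomposable as a summand at least $b$ times.** For such $M$ we have $[X,M]\ge b$ for all indecomposable $X$. So $J(M)$ vanishes in degree $2k$ if $b$ is large.

Let $I$ be the sum of the indecomposable injectives, and write $M=I^b\oplus M''$. By §2.2, the complement of $\mathrm{Gr}_e(I^b)$ in $\mathrm{Gr}_e(M)$ is stratified by vector bundles of ranks $b|g|-\langle g,e-g\rangle$, where $0\ne g\le e$. For large $b$, independently of $M''$, the compactly supported cohomology of this complement vanishes in degrees $\le2k+1$. Hence $H^{2k}(\mathrm{Gr}_e(M))=H^{2k}(\mathrm{Gr}_e(I^b))$.

We have $\operatorname{Hom}(U,I^b)=\bigoplus_i\operatorname{Hom}(U_i,\mathbb C^b)$. So $\mathrm{Gr}_e(I^b)$ is the quotient, by a free action of $\prod GL_{e_i}$, of an open subset of the vector space $R_e\oplus\bigoplus_i\operatorname{Hom}(\mathbb C^{e_i},\mathbb C^b)$. This subset contains all points where the maps $\mathbb C^{e_i}\to\mathbb C^b$ are injective. Its complement therefore has codimension greater than $b-|e|$. For large $b$, the group $H^{2k}(\mathrm{Gr}_e(I^b))$ is thus the degree $2k$ part of $H^*(\prod BGL_{e_i})=\Lambda_e$.

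**(iii) Every $M$ is good.** Write $M\rightsquigarrow N$ if $N$ arises from $M$ by a sequence of replacements of some $M^-$ by $M^+$. This relation is compatible with direct sums.

For each indecomposable $X$ there is a $B_X$ with $0\rightsquigarrow X\oplus B_X$. Indeed, the summands of $E$ strictly precede $X$, so induction along $\preceq$ gives
$$0\rightsquigarrow E\oplus B\rightsquigarrow X\oplus Z\oplus B$$
for some $B$. Hence $M\rightsquigarrow N$ for some $N$ as in (ii), and $M$ is good by (i).

This proves the presentation. The specialization map is the composite
$$H^*(\mathrm{Gr}_e(N))\cong H^*(\pi^{-1}\Omega)\to H^*(\mathrm{Gr}_e(M)),$$
where $\Omega$ is a small neighbourhood of $N$ and $M$ is chosen in $\Omega$. It is a map of $\Lambda_e$-algebras, because the $\mathcal U_i$ are defined on $\mathcal X$. This gives the last assertion. ∎

## 5. Proof of Theorem B

The variety $\{[x,y]=0\}\subset R_d\times R_d^*$ is the union of the conormal bundles of the orbits in $R_d$. It is also the union of the conormal bundles of the orbits in $R_d^*$. Its irreducible components therefore define a bijection $\mathcal O\mapsto\mathcal O^\vee$ between the two sets of orbits. Since $Q$ is a tree, all orbits are stable under scalars.

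Let $\mathcal C$ be the component attached to $\mathcal O_M$. For $(x,y)\in\mathcal C$, consider the subrepresentations $F=\operatorname{im}\psi_y$ and $K=\ker\phi_y$ of $x$. By constructibility and finiteness of type, there is a dense open $G$-stable subset $\mathcal C^\circ\subset\mathcal C$ such that:

- $\mathcal C^\circ$ lies in $\mathcal O_M\times\mathcal O_M^\vee$ and meets no other component;
- the dimension vectors of $F$ and $K$ and the isomorphism class of $K/(F\cap K)$ are constant on $\mathcal C^\circ$.

**Step 1: $F\subset K$ on $\mathcal C^\circ$ if and only if $M$ is excessive.**

The inclusion holds on $\mathcal C^\circ$ if and only if $\phi_y\psi_y=0$ for all $y\in\operatorname{Ext}^1(M,M)^*$. This is clearly true for excessive $M$.

Conversely, it implies $\phi_y\psi_{y'}+\phi_{y'}\psi_y=0$ for all $y,y'$. Take an admissible ordering, $y'\in\operatorname{Ext}^1(Y_j,Y_i)^*$ and $y\in\operatorname{Ext}^1(Y_l,Y_k)^*$, with $i<j$ and $k<l$. The first term can be nonzero only if $j=k$, and the second only if $l=i$. These cannot both hold, so both terms vanish. By bilinearity, $M$ is excessive.

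**Step 2: if $M$ is excessive, then $H_M=K/F$ is rigid.**

Fix $(x,y)\in\mathcal C^\circ$. Let $z\in R_d$ vanish on $F$ and have image in $K$. Since $\operatorname{im}y\subset F$ and $K\subset\ker y$, we have $[x+z,y]=0$. The points $(x+z,y)$ form an affine space through $(x,y)$, so its general point lies in $\mathcal C^\circ$.

The representations induced on $F$ and on $\mathbb C^d/K$ do not depend on $z$. By Lemma 2.2, the subspaces $F$ and $K$ are then the same for all these points. The representation induced on $K/F$ is arbitrary. So $H_M$ is the general representation of its dimension vector, which is rigid.

**Step 3: Fourier transform.**

The shifted Fourier–Sato transform is an equivalence between equivariant perverse sheaves on $R_d$ and on $R_d^*$, and it preserves singular supports [KS, §§3.7, 5.5, 10.3].

It sends $IC(\overline{\mathcal O})$ to $IC(\overline{\mathcal O^\vee})$, as in [EM]. To see this, write the image as $IC(\overline{\sigma(\mathcal O)^\vee})$ for a permutation $\sigma$ of the orbits. The singular support of $IC(\overline{\mathcal O})$ then contains the conormal bundle of $\sigma(\mathcal O)$. So $\sigma(\mathcal O)\subset\overline{\mathcal O}$ for all $\mathcal O$, which forces $\sigma=\mathrm{id}$.

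The variety $\mathcal X$ is a subbundle of the trivial bundle with fibre $R_d$ over $\prod\mathrm{Gr}(e_i,d_i)$. By (3), its annihilator is
$$\hat{\mathcal X}=\{(y,U):\operatorname{im}y\subset U\subset\ker y\},$$
with projection $\hat\pi:\hat{\mathcal X}\to R_d^*$. The transform exchanges the constant perverse sheaves on a subbundle and on its annihilator, and commutes with proper pushforward along the base. So it sends $R\pi_*\mathbb Q[\dim\mathcal X]$ to $R\hat\pi_*\mathbb Q[\dim\hat{\mathcal X}]$. Thus $V_e(M)$ is the multiplicity space of $IC(\overline{\mathcal O_M^\vee})$ in the latter complex.

**Step 4: the multiplicity as an Euler class.**

Fix $y\in\mathcal O_M^\vee$ and a transversal slice $S'$ through $y$, as in §2.3 for the opposite quiver. Then $\hat S=\hat\pi^{-1}(S')$ is smooth. Up to shift, $V_e(M)$ is the multiplicity space of the skyscraper sheaf at $y$ in $R\hat\pi_*\mathbb Q_{\hat S}$.

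For the skyscraper, the map from costalk to stalk cohomology at $y$ is an isomorphism. For any other simple perverse sheaf it is zero, since the costalk lies in positive degrees and the stalk in negative degrees. So with $P=\hat\pi^{-1}(y)$ we have, up to shift,
$$V_e(M)\cong\operatorname{im}\big(H^*_P(\hat S)\to H^*(P)\big). \tag{6}$$
As a scheme, $P$ is empty or a product of Grassmannians. Let $\mathcal N$ be its normal bundle in $\hat S$. By the Thom isomorphism, (6) is the image of multiplication by the Euler class of $\mathcal N^*$ on $H^*(P)$.

**Step 5: a section of $\mathcal N^*$.**

Since the scheme-theoretic fibre $P$ is smooth, $d\hat\pi$ embeds $\mathcal N$ as a subbundle of the trivial bundle with fibre $T_yS'$. The dual of $T_yS'$ is $\mathfrak c=\{x\in R_d:[x,y]=0\}$. Hence $\mathfrak c$ generates $\mathcal N^*$.

The section $x\in\mathfrak c$ vanishes at $U$ if and only if $x$ annihilates $d\hat\pi(T_{(y,U)}\hat{\mathcal X})$. As $G$ is transitive on $\prod\mathrm{Gr}(e_i,d_i)$, this image is the sum of $T_y\mathcal O_M^\vee$ and the fibre of $\hat{\mathcal X}$ over $U$. So the section vanishes at $U$ exactly when $U$ is $x$-stable.

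Take $x\in\mathfrak c$ general. Then $(x,y)\in\mathcal C^\circ$, and the section is transverse to zero by Bertini's theorem. By Lemma 2.2, its zero locus is the smooth variety
$$\Sigma=\{U\in\mathrm{Gr}_e(x):F\subset U\subset K\}.$$
Multiplication by the Euler class is $j_*j^*$, where $j:\Sigma\hookrightarrow P$.

If $M$ is not excessive, $\Sigma$ is empty by Step 1, so $V_e(M)=0$. Otherwise $\Sigma\cong\mathrm{Gr}_{e-f_M}(H_M)$. By Theorem A, $j^*$ is surjective. By Poincaré duality, $j_*$ is then injective. So the image of $j_*j^*$ is isomorphic to $H^*(\Sigma)$. Finally, Verdier duality makes $V_e(M)$ symmetric about degree zero, which fixes the shift. ∎

## 6. The problem of Cerulli Irelli, Esposito and Marietti

### 6.1. A combinatorial formula

Let $Q=(1\to\dots\to n)$. The indecomposables are the segments $[i,j]$. Their subrepresentations are the final subsegments, and $\tau[i,j]=[i+1,j+1]$ for $j<n$.

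Let $A=[a,a']$, $B=[b,b']$ and $C=[c,c']$. There is a nonzero composite $\tau^{-1}C\to B\to\tau A$ exactly when
$$a<b\le a'+1\le b',\qquad b<c\le b'+1\le c',\qquad c\le a'+2 .$$
These conditions say that $(A,B,C)$ is a linked triple in the sense of [CEM]. So the two notions of excessiveness agree.

**Corollary 6.1.** *The excessive representations $M_\gamma$ of dimension vector $d$ are indexed by the sequences $\gamma=(\gamma_0,\dots,\gamma_n)$ of nonnegative integers with*
$$\gamma_0=\gamma_n=0,\qquad h_i:=d_i-\gamma_{i-1}-\gamma_i\ge0 .$$
*Let $H_1,\dots,H_l$ be the maximal segments of the sets $\{i:h_i\ge k\}$, for $k\ge1$, listed with repetitions. Identify segments with their dimension vectors. Up to shift, and with $\deg q=2$, the Poincaré polynomial of $V_e(M_\gamma)$ is*
$$\sum_{(g_1,\dots,g_l)}q^{\sum_{j>k}\langle g_j,\,H_k-g_k\rangle}.$$
*Here $g_j$ is a final subsegment of $H_j$, possibly empty, and $\sum_j g_j=(e_i-\gamma_i)_{1\le i\le n}$.*

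*Proof.* For this quiver, $[x,y]=0$ says that $x$ and $y$ commute as endomorphisms of $\bigoplus\mathbb C^{d_i}$. Hence $F=\operatorname{im}y$ and $K=\ker y$. So $M$ is excessive exactly when $\mathcal O_M^\vee$ consists of complexes. Orbits of complexes are classified by the ranks $\gamma_i$ of the maps $\mathbb C^{d_{i+1}}\to\mathbb C^{d_i}$. Then $f_M=(\gamma_1,\dots,\gamma_n)$, and $H_M$ is the rigid representation of dimension vector $h$, namely $\bigoplus H_j$. Iterating §2.2 paves $\mathrm{Gr}_{e-f_M}(H_M)$ by cells of the stated dimensions. Now apply Theorem B. ∎

For $d=(n+1,\dots,n+1)$, the Knight–Zelevinsky formula for $\mathcal O\mapsto\mathcal O^\vee$ is evaluated in [FR, §5]. It shows that for a Motzkin path $\gamma$, the orbit of $M_\gamma$ is the support attached to $\gamma$ in [FR] and [CEM]. For example, let $n=3$ and $e=(1,2,3)$. The paths $(0,1,0,0)$ and $(0,0,1,0)$ give $(1+q)(1+q+q^2)$, and $(0,1,1,0)$ gives $1+q$.

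### 6.2. A description by specialization maps

Let $Q$ be any Dynkin quiver again. As noted in [CEM], $V_e(M)$ embeds in the intersection of the kernels of the specialization maps out of $H^*(\mathrm{Gr}_e(M))$.

This inclusion can be strict. Take $Q=(1\to2)$, $d=(2,2)$, $e=(1,1)$ and $M$ semisimple. Then $\mathrm{Gr}_e(M)=\mathbb P^1\times\mathbb P^1$, and all other fibres are curves. So $H^4$ lies in every kernel. But $f_M=(2,0)$, so $V_e(M)=0$.

Equality holds if one uses equivariant specialization maps, in the spirit of [BM]. These are the restrictions
$$\operatorname{sp}_N:H_G^*\Big(\prod_i\mathrm{Gr}(e_i,d_i)\Big)=H^*_G(\mathcal X)\to H_G^*(\pi^{-1}\mathcal O_N)=H^*_{\operatorname{Aut}N}(\mathrm{Gr}_e(N)).$$

**Proposition 6.2.** *Up to shift, $V_e(M)$ is the image in $H^*(\mathrm{Gr}_e(M))$ of $\bigcap_N\ker\operatorname{sp}_N$, where $N\not\cong M$ runs over the representations degenerating to $M$.*

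*Proof.* Let $\Omega\subset R_d$ be open and $G$-stable, and let $\mathcal O_N$ be closed in $\Omega$. Let $E_N$ be the equivariant cohomology of $\pi^{-1}\Omega$ with supports in $\pi^{-1}\mathcal O_N$. By duality, $E_N$ is the $\operatorname{Aut}N$-equivariant Borel–Moore homology of $\mathrm{Gr}_e(N)$. By odd vanishing, $E_N$ is even, is free over $H^*(B\operatorname{Aut}N)$, and surjects onto $H_*(\mathrm{Gr}_e(N))$. Removing one orbit at a time, we see that $H^*_G(\mathcal X)\to H_G^*(\pi^{-1}\Omega)$ is surjective.

All $T$-fixed points of $\tilde S(N,e)$ lie in $\mathrm{Gr}_e(N)$. So localization and freeness show that $E_N\to H^*_G(\pi^{-1}\mathcal O_N)$ is injective. By induction on the number of orbits, a class on $\pi^{-1}\Omega$ that vanishes over each orbit is zero.

Now let $\Omega$ be the set of representations degenerating to $M$. By the above, $\bigcap_N\ker\operatorname{sp}_N$ maps onto $E_M\subset H^*_G(\pi^{-1}\Omega)$. Its image in $H^*(\mathrm{Gr}_e(M))$ is therefore the image of $H^*_{\mathrm{Gr}_e(M)}(\tilde S(M,e))$. This is $V_e(M)$, by the argument for (6). ∎

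## 7. Proof of Theorem C

Take an admissible ordering $M=Y_1\oplus\dots\oplus Y_m$, and put $\mathfrak n=\bigoplus_{j>k}R(Y_j,Y_k)$. We first show that
$$\mu:G\times\mathfrak n\to R_d,\qquad(g,s)\mapsto g\cdot(M+s)$$
is a composite of open embeddings and vector bundle projections.

Let $B_j$ be the variety of tuples $(N,g_1,\dots,g_j)$, with $N\in R_d$ and $g_k\in\mathfrak g(Y_k,N)$, that satisfy the following conditions. Here $N_k$ denotes the image of $(g_1,\dots,g_k)$, and $N_0=0$.

- For $k\le j$, the map $g_k$ induces an injective morphism of representations $Y_k\to N/N_{k-1}$.
- For $k\le\min(j+1,m)$, we have $\operatorname{Ext}^1(Y_k,N/N_{k-1})=0$.

Then $B_0$ is open in $R_d$. Over $B_{j-1}$, the map $\mathfrak g(Y_j,N)\to R(Y_j,N/N_{j-1})$ induced by $\delta$ is surjective, and $B_j$ is open in its kernel bundle. For $j=m$, the second condition follows from the first, since $N/N_{k-1}$ is filtered by $Y_k,\dots,Y_m$. Hence $B_m\cong G\times\mathfrak n$, which proves the claim.

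Put $\mathcal Y'=f^{-1}(M+\mathfrak n)$. By equivariance, the base change of $\mu$ along $f$ is the action map $G\times\mathcal Y'\to\mathcal Y$. This is again a composite of open embeddings and vector bundle projections, and all varieties involved are smooth.

Restriction from a smooth variety to an open subset is surjective on the lowest weight part $W_kH^k$ [De, II, 3.2.17]. We obtain surjections
$$W_kH^k(\mathcal Y)\to W_kH^k(G\times\mathcal Y')\to W_kH^k(\mathcal Y').$$
By contraction, $H^k(\mathcal Y')=H^k(f^{-1}(M))$. This has weights at most $k$, because $f^{-1}(M)$ is proper [De, III]. So it equals $W_kH^k(\mathcal Y')$, and the first assertion follows.

Apply this to an equivariant resolution of $\overline{\mathcal O}$. By the decomposition theorem, $H^k(R_d,IC(\overline{\mathcal O}))\to\mathcal H^k_MIC(\overline{\mathcal O})$ is surjective for every $M$. If $M$ degenerates to $N$, we may choose $M$ in an arbitrarily small neighbourhood of $N$. The surjection then factors through $\mathcal H^k_NIC(\overline{\mathcal O})$, which gives the inequality. ∎
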